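\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vir}{\mathit{Vir}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\GK}{GKdim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Just infinite GK-dimension via a concave weight]{Just infinite Gelfand-Kirillov dimension via a concave weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Witt algebra, Virasoro algebra, enveloping algebra, Gelfand-Kirillov dimension}
\subjclass[2020]{Primary: 16S30, 17B68, 16P90; Secondary: 17B63}

\begin{document}

\begin{abstract}
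Iyudu and Sierra proved that the enveloping algebras of the Witt algebra and of the positive Witt algebra, and the central quotients of the enveloping algebra of the Virasoro algebra, have just infinite Gelfand-Kirillov dimension. We give a short proof which treats all of these algebras at once. We assign to the generator $e_i$ the weight $\sqrt{1+|i|}$, and two elementary inequalities for this function replace the monomial orderings and the filtration estimates of the original argument. The same proof applies to Poisson ideals of the corresponding symmetric algebras.
\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary field $\K$ of characteristic zero. The \emph{Virasoro algebra} $\Vir$ is the Lie algebra with basis $e_i$ $(i\in\Z)$ and $c$, in which $c$ is central and
\[
[e_i,e_j]=(j-i)e_{i+j}+\frac{i^3-i}{12}\,\delta_{i+j,0}\,c .
\]
Setting $c=0$ gives the \emph{Witt algebra} $W$. The $e_i$ with $i\geq1$ span the \emph{positive Witt algebra} $W_+$.

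The \emph{Gelfand-Kirillov (GK-) dimension} of a $\K$-algebra $A$ is
\[
\GK A=\sup_V\ \limsup_{N\to\infty}\ \log_N\dim V^N,
\]
where $V$ runs over the finite-dimensional subspaces of $A$; see \cite{KL}. It is \emph{just infinite} if $\GK A=\infty$ but $\GK A/I<\infty$ for every nonzero two-sided ideal $I$.

The enveloping algebras of $W_+$, $W$ and $\Vir$ are not noetherian \cite{SW}, yet their two-sided ideals are very large. Petukhov and Sierra conjectured that $U(W_+)$ has just infinite GK-dimension \cite[Conjecture~1.2]{PS}. Iyudu and Sierra confirmed this as part of the following theorem \cite[Theorem~1.2]{IS}, of which we give a simpler proof.

\begin{theorem}\label{ithm:U}
{\rm (See Section~\ref{sec:U}.)}
Let $R$ be $U(W_+)$, $U(W)$, or $U(\Vir)/(c-\kappa)$ with $\kappa\in\K$. Then the GK-dimension of $R$ is just infinite.
\end{theorem}

The argument also yields the Poisson analogue \cite[Theorem~1.3]{IS}.

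\begin{theorem}\label{ithm:S}
{\rm (See Section~\ref{sec:S}.)}
Let $S$ be $S(W_+)$, $S(W)$, or $S(\Vir)/(c-\kappa)$ with $\kappa\in\K$. Then $\GK S/I<\infty$ for every nonzero Poisson ideal $I$ of $S$.
\end{theorem}

The proof in \cite{IS} plays two monomial orderings against each other to obtain a reduction formula for $S(W_+)$. This formula is lifted to the enveloping algebra, and applied separately to the positive and the negative end of a monomial. For $W$, reduction may increase the sum of the absolute values of the indices, so a further analysis is needed to construct a filtration on the quotient \cite[Section~4.2]{IS}. That analysis is then revisited for $\Vir$. Biswal and Sierra \cite{BS} extended the method of two orderings to affine Kac-Moody algebras.

Finer results on ideals have recently been obtained with standard polynomial identities. Pham and Tan \cite{PT} showed that $U(\Vir)/(c-\kappa)$ is simple when $\kappa\neq0$, which gives another route to that case of Theorem~\ref{ithm:U}. Petukhov \cite{Pe}, using a theorem of Feigin, Kanel-Belov and Khoroshkin \cite{FKK}, showed that each nonzero ideal of $U(W)$ contains all values on $W$ of some standard polynomial. We use none of these results. Our only outside input is the Poincar\'e-Birkhoff-Witt theorem, which is needed just to see that $\GK R=\infty$.

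\vspace{1em}

\noindent{\bf Methods:}
We retain the basic move of \cite{IS}. Given an element of length $k$ in an ideal, one brackets it with $k$ generators of large index, and distinguishes the terms in which the brackets fall on different letters from the rest. The resulting bound on the number of ``big'' letters, and the final count, also follow \cite{IS}.

What is new is that words are compared by a single real number, the sum of the weights $\sqrt{1+|i|}$ of their letters. If two brackets fall on the same letter, two big indices are added together, and this loses a large amount of weight. If the brackets fall on different letters, the unwanted terms lose weight because a strictly concave function lies below its tangents. Neither fact depends on the signs of the indices. Since reduction lowers the weight, it respects the weight filtration, and the growth of the quotient can be read off at once.

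Selecting a term of a polynomial by maximising a linear function is standard in Gr\"obner theory \cite{St}, and convex functions of the indices have been used to order monomials in other problems; see for example \cite{GSLZ}.

\vspace{1em}

\noindent{\bf Notation:}
Throughout, $R$ is one of the algebras in Theorem~\ref{ithm:U}. Put $\Lambda=\Z_{\geq1}$ if $R=U(W_+)$, and $\Lambda=\Z$ otherwise. The $e_i$ with $i\in\Lambda$ are \emph{letters}. A tuple $\bq=(q_1,\dots,q_\ell)\in\Lambda^\ell$ gives a \emph{word} $e_\bq=e_{q_1}\cdots e_{q_\ell}$ of \emph{length} $\ell$, which is \emph{standard} if $q_1\leq\dots\leq q_\ell$. The empty word is $1$, and the words span $R$. For $a\in\Lambda$, let $\partial_a$ be the derivation $y\mapsto[y,e_a]$ of $R$. In every case,
\begin{equation}\label{eq:bracket}
\partial_a(e_q)=(a-q)e_{q+a}+\gamma_{q,a},
\end{equation}
where $\gamma_{q,a}\in\K$ is zero unless $q+a=0$.

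\section{The enveloping algebras}\label{sec:U}

In this section we prove Theorem~\ref{ithm:U}. We introduce the weight, establish a reduction formula, and then count the words which cannot be reduced.

\subsection{The weight filtration}

For real $x$, let
\[
w(x)=\sqrt{1+|x|}.
\]
We need two inequalities. First,
\begin{equation}\label{eq:merge}
w(x+y)\leq w(x)+w(y)-\tfrac12\min\{w(x),w(y)\}.
\end{equation}
Indeed, if $w(y)\leq w(x)$ then $\bigl(w(x)+\frac12w(y)\bigr)^2\geq w(x)^2+w(y)^2\geq w(x+y)^2$. In particular, $w(x+y)<w(x)+w(y)$. Second, $w$ is strictly concave on each of $(-\infty,0)$ and $(0,\infty)$, so
\begin{equation}\label{eq:tangent}
w(x+d)<w(x)+w'(x)\,d\qquad\text{if } 0<|d|<|x|.
\end{equation}

The \emph{weight} of the word $e_\bq$ is $w(\bq)=w(q_1)+\dots+w(q_\ell)$. Let $R_{\leq t}$ and $R_{<t}$ be the spans of the words of weight $\leq t$ and $<t$, respectively. There are only finitely many words of weight $\leq t$, and $R_{\leq s}R_{\leq t}\subseteq R_{\leq s+t}$.

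By \eqref{eq:bracket}, interchanging adjacent letters $e_i,e_j$ of a word introduces only words in which this pair is replaced by $e_{i+j}$ or deleted. Since $w(i+j)<w(i)+w(j)$, we obtain:

\begin{lemma}\label{lem:swap}
Rearranging the letters of a word changes it by a linear combination of words of smaller length and smaller weight. \qed
\end{lemma}

\subsection{The reduction formula}

\begin{lemma}\label{lem:reduction}
Let $I$ be an ideal of $R$ with $0\neq I\neq R$. There are positive integers $k$ and $n$ such that
\[
e_\bj\in I+R_{<w(\bj)}
\]
whenever $\bj=(j_1,\dots,j_k)\in\Lambda^k$ and $|j_r|\geq n$ for all $r$.
\end{lemma}

\begin{proof}
Take $0\neq g\in I$, and let $k$ be minimal such that $g$ is a linear combination of words of length at most $k$. As $I\neq R$, we have $k\geq1$. By Lemma~\ref{lem:swap}, each word of length $k$ equals the average of its $k!$ rearrangements plus a combination of shorter words. So we may write $g$ as a finite sum
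\[
g=\sum_\bq c_\bq e_\bq
\]
over tuples of length at most $k$, where for $\bq\in\Lambda^k$ the coefficient $c_\bq$ is unchanged by permuting the entries of $\bq$. The set $P=\{\bq\in\Lambda^k: c_\bq\neq0\}$ is nonempty by the minimality of $k$. Let $M$ be the largest weight of a word occurring in $g$, and fix an integer $n\geq16M^2$.

Let $\bj$ be as in the statement and put $t=w(\bj)$. Every index $q$ occurring in $g$ has $|q|<M^2$. Hence for all $r$, and all indices $q,q'$ occurring in $g$,
\begin{equation}\label{eq:big}
w(j_r)>4M\qquad\text{and}\qquad |j_r|>|q|+|q'|.
\end{equation}
Choose $\bp\in P$ for which $\sum_r w'(j_r)\,p_r$ is as large as possible. Set $a_r=j_r-p_r$, which lies in $\Lambda$ by \eqref{eq:big}, and let
\[
h=\partial_{a_1}\cdots\partial_{a_k}(g)\in I.
\]
We claim that
\begin{equation}\label{eq:h}
h\equiv k!\,c_\bp\prod_{r=1}^k(j_r-2p_r)\cdot e_\bj \pmod{R_{<t}}.
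\end{equation}
The coefficient is nonzero by \eqref{eq:big}, so this will prove the lemma.

Let $e_\bq=e_{q_1}\cdots e_{q_\ell}$ occur in $g$. By the Leibniz rule, $\partial_{a_1}\cdots\partial_{a_k}(e_\bq)$ is a sum of terms indexed by the maps $f:\{1,\dots,k\}\to\{1,\dots,\ell\}$, where $\partial_{a_r}$ acts on the letter in position $f(r)$. There are two cases.

\smallskip

\emph{Case 1: $f(r)=f(r')$ for some $r\neq r'$.}
By \eqref{eq:bracket}, the factor in position $s$ lies in $\K e_{b_s}+\K$, where
\[
b_s=q_s+\sum_{i\in f^{-1}(s)}(j_i-p_i).
\]
Apply \eqref{eq:merge} to $j_r+j_{r'}$, and subadditivity of $w$ to all the other summands. This gives
\[
\sum_{s=1}^\ell w(b_s)\leq w(\bq)+w(\bp)+t-\tfrac12\min\{w(j_r),w(j_{r'})\}<2M+t-2M=t .
\]
So the term lies in $R_{<t}$.

\smallskip

\emph{Case 2: $f$ is injective.}
Then $\ell=k$ and $f$ is a permutation. Put $\bu=(q_{f(1)},\dots,q_{f(k)})$, so that $c_\bu=c_\bq$ and $\bu\in P$. The term is the product, in some order, of the $k$ elements
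\[
\partial_{a_r}(e_{u_r})=(j_r-p_r-u_r)\,e_{j_r+u_r-p_r};
\]
no scalar appears, because $|u_r-p_r|<|j_r|$. If $\bu\neq\bp$, then \eqref{eq:tangent} and the choice of $\bp$ give
\[
\sum_r w(j_r+u_r-p_r)<t+\sum_r w'(j_r)(u_r-p_r)\leq t,
\]
and again the term lies in $R_{<t}$. If $\bu=\bp$, then by Lemma~\ref{lem:swap} the term is congruent to $\prod_r(j_r-2p_r)\cdot e_\bj$ modulo $R_{<t}$.

\smallskip

For each of the $k!$ permutations $f$, exactly one $\bq$ gives $\bu=\bp$, and for this $\bq$ we have $c_\bq=c_\bp$. This proves \eqref{eq:h}.
\end{proof}

\subsection{The growth of a quotient}

\begin{proof}[Proof of Theorem~\ref{ithm:U}]
Let $I$ be an ideal with $0\neq I\neq R$, let $A=R/I$, and let $A_{\leq t}$ be the image of $R_{\leq t}$ in $A$. Take $k$ and $n$ from Lemma~\ref{lem:reduction}. Call the letter $e_j$ \emph{big} if $|j|\geq n$, and call a word \emph{normal} if it is standard and has fewer than $k$ big letters, counted with multiplicity.

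Let $m$ be a word. If it has fewer than $k$ big letters, it can be rearranged into a normal word. Otherwise it can be rearranged to begin with $k$ big letters, and Lemma~\ref{lem:reduction} applies to these. So, by Lemma~\ref{lem:swap}, modulo $I$ and words of smaller weight, $m$ is either a normal word of the same weight or zero. Only finitely many words have weight $\leq t$, so induction on weight shows that $A_{\leq t}$ is spanned by the images of the normal words of weight $\leq t$.

In such a word, each of the at most $2n-1$ letters that are not big occurs at most $t$ times. There are at most $k-1$ further letters, and their indices satisfy $0<|j|<t^2$. Therefore
\begin{equation}\label{eq:count}
\dim A_{\leq t}\leq (t+1)^{2n-1}(2t^2+1)^{k-1}.
\end{equation}
A finite-dimensional subspace $V$ of $A$ lies in some $A_{\leq C}$, and then $V^N\subseteq A_{\leq CN}$ for all $N$. Thus $\GK A\leq 2n+2k-3<\infty$.

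Finally, the standard words are linearly independent in $R$ by the Poincar\'e-Birkhoff-Witt theorem. If $V\subseteq R$ is the span of $1,e_1,\dots,e_d$, it follows that $\dim V^N\geq\binom{N+d}{d}$. Hence $\GK R\geq d$ for every $d$.
\end{proof}

\begin{remark}
The proof applies unchanged, with $\Lambda=\Z_{\geq-1}$, to the subalgebra $\mathbf W_1$ of $W$ spanned by the $e_i$ with $i\geq-1$. Here big letters have positive index, so the $a_r$ are positive and lie in $\Lambda$. Thus $U(\mathbf W_1)$ has just infinite GK-dimension, as stated without detailed proof in \cite[Section~4]{IS}.
\end{remark}

\section{The symmetric algebras}\label{sec:S}

Let $S$ be one of the algebras in Theorem~\ref{ithm:S}. It is a polynomial ring in variables $x_i$ $(i\in\Lambda)$, with Poisson bracket determined by
\[
\{x_q,x_a\}=(a-q)x_{q+a}+\gamma_{q,a},
\]
where $\Lambda$ and the $\gamma_{q,a}$ are those of the corresponding algebra $R$.

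\begin{proof}[Proof of Theorem~\ref{ithm:S}]
We may assume that $I\neq S$. The proofs of Lemma~\ref{lem:reduction} and of \eqref{eq:count} use only three facts: the words span the algebra, Lemma~\ref{lem:swap} holds, and the $\partial_a$ are derivations which satisfy \eqref{eq:bracket} and preserve the ideal $I$. Replace $e_i$ by $x_i$ and put $\partial_a=\{-,x_a\}$. The first two facts are now clear, and the third holds because $I$ is a Poisson ideal. So \eqref{eq:count} holds for $A=S/I$, and $\GK A<\infty$ as before.
\end{proof}

\begin{remark}
Subadditivity of $w$ gives $\{A_{\leq s},A_{\leq t}\}\subseteq A_{\leq s+t}$. Hence \eqref{eq:count} also bounds the growth of $S/I$ when Poisson brackets are allowed alongside products. Since $w(i)\leq1+|i|$, it likewise gives a polynomial bound for the filtration in which $x_i$ has degree $1+|i|$.
\end{remark}

\end{document}
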